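\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{fact}{Fact}

\title{Sharp Bounds for Directed Maximum Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An out-branching of a digraph is a spanning tree directed away from its
root. We study how few leaves the best out-branching can have, and what a
small number of leaves implies about the digraph. We prove that
\begin{itemize}
\item a strongly connected digraph of order $n$ and minimum in-degree at
least 3 has an out-branching with at least $2\sqrt n-O(1)$ leaves, and this
is best possible up to the additive constant;
\item for minimum in-degree $\delta$ and large $n$, the optimal bound is
$(2+o(1))\sqrt{\delta n}$, where $o(1)$ tends to zero as $\delta$ grows;
\item if no out-branching of a strongly connected digraph has more than $k$
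leaves, then its underlying graph has pathwidth at most
$3k+\lceil\log_2k\rceil$, and a linear bound is best possible.
\end{itemize}
The best previous bounds were $\frac14\sqrt n$ for the number of leaves and
$O(k\log k)$ for the pathwidth. All our proofs use a vertex ordering obtained
by splitting the digraph recursively into strong components.
\end{abstract}

\section{Introduction}

An {\em out-tree} in a digraph $D$ is a subtree whose arcs all point away
from one vertex, its {\em root}. A spanning out-tree is an {\em
out-branching}, and the vertices of out-degree zero in an out-tree are its
{\em leaves}. The {\sc Directed Maximum Leaf Out-Branching} problem asks for
an out-branching with as many leaves as possible. Two basic facts are known
about its undirected version. A connected graph of order $n$ and minimum
degree at least 3 has a spanning tree with at least $n/4+2$ leaves, which is
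tight \cite{KW}, and a connected graph of pathwidth $k$ has a spanning tree
with at least $k$ leaves \cite{BRST}.

Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{AFGKS,AFGKSj} proved
directed analogues of both facts, and derived an algorithm that decides in
time $2^{O(k\log^2k)}n^{O(1)}$ whether a strongly connected digraph has an
out-branching with $k$ leaves. The running time has since been reduced to
$4^kn^{O(1)}$ \cite{KLR} and to $3.72^kn^{O(1)}$ \cite{DGKY}. Recently Kundu
et al.\ \cite{KPSXZ} obtained a randomized $2^{o(k)}n^{O(1)}$ algorithm,
assuming the newly announced subexponential bounds for counting satisfying
assignments. This paper concerns the two combinatorial theorems of
\cite{AFGKS}. We give the first its optimal leading term and the second its
optimal order of growth.

\medskip
\noindent\textbf{Combinatorial bounds.}
For strongly connected digraphs of order $n$ with minimum in-degree at least
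3, the lower bound of \cite{AFGKS} on the number of leaves is
$(n/4)^{1/3}-1$, and examples in the same paper have only $O(\sqrt n)$
leaves. Bonsma and Dorn \cite{BD} found the right exponent by proving the
lower bound $\frac14\sqrt n$. We determine the extremal function up to an
additive constant: for $n\ge32$ it lies between
\[
2\sqrt n-126\qquad\text{and}\qquad 2\sqrt n+5
\]
(Theorems~\ref{main} and~\ref{example}). For minimum in-degree $\delta\ge3$
we prove the lower bound $\sqrt{2(\delta-1)n}-O(\delta)$, and a second lower
bound that matches our upper bound $2\sqrt{(\delta-1)n}+2$ asymptotically as
$\delta$ grows.

\medskip
\noindent\textbf{Pathwidth.}
It was shown in \cite{AFGKS} that a strongly connected digraph with no
$k$-leaf out-branching has pathwidth $O(k\log k)$. Bonsma and Dorn \cite{BD}
bounded the {\em treewidth} by $4k-5$. For pathwidth, the bound $O(k\log k)$
is the one used in later work such as \cite{GRW}, and we know of no
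improvement. We remove the logarithmic factor (Theorem~\ref{pw}). Our bound
holds for every digraph that has an out-branching, in terms of the leaves of
its out-trees, and it also improves the treewidth bound to $(3+o(1))k$.

\medskip
The proofs in \cite{AFGKS,BD} start from a locally optimal out-branching. We
work instead with a hierarchy of strongly connected sets, known in program
analysis as a weak topological ordering \cite{Bou}. From Daligault and
Thomass\'e \cite{DT} we take Lemma~\ref{junction} and the idea of applying it
to two opposite orderings. The constant 2 comes from a greedy procedure
(Lemma~\ref{greedy}) that turns half of the vertices of a long path into
leaves. The corresponding lemma of \cite{BD}, under weaker hypotheses, gives
one eighth.

\section{Preliminaries}

Digraphs have no loops or parallel arcs, but may have directed 2-cycles. We
write $D[X]$ for the subdigraph induced by $X$ and $UN(D)$ for the underlying
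undirected graph. A {\em path decomposition} of a graph is a sequence of
vertex sets, called bags, such that each edge lies in some bag and each
vertex lies in a nonempty interval of bags. The {\em pathwidth} $pw$ is the
least possible value of the largest bag size minus one.

Let $\lambda(T)$ be the number of leaves of an out-tree $T$; a one-vertex
tree has one leaf. As in \cite{AFGKS}, $\ell(D)$ and $\ell_s(D)$ denote the
maximum of $\lambda(T)$ over the out-trees and over the out-branchings of
$D$, respectively. The identity
$\lambda(T)-1=\sum_v\max\{d^+_T(v)-1,0\}$ gives the following.

\begin{fact}\label{additive}
If an out-tree $T$ contains vertex-disjoint out-trees $T_1,\dots,T_j$, then
$\lambda(T)-1\ge\sum_i(\lambda(T_i)-1)$.
\end{fact}

In a strongly connected digraph every out-tree extends to an out-branching
with the same root, so $\ell(D)=\ell_s(D)$. The next fact follows by
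attaching leaves to an out-branching of $D[U]$.

\begin{fact}\label{boundary}
If $D[U]$ has an out-branching, then at most $\ell(D)$ vertices outside $U$
have an in-neighbor in $U$.
\end{fact}

A {\em search order} of a digraph is a linear order of its vertices in which
every vertex but the first has an earlier in-neighbor. Choosing one such
in-neighbor for each vertex gives an out-branching. A vertex with at least
two earlier in-neighbors is a {\em junction} of the order. The following
lemma is essentially from \cite{DT}.

\begin{lemma}\label{junction}
A search order of $D$ has at most $3\ell(D)$ junctions.
\end{lemma}
\begin{proof}
Let there be $j$ junctions. For every other vertex except the first, mark its
earlier in-neighbor. At least $j+1$ vertices remain unmarked. For each
junction choose two earlier in-neighbors, and join them by an edge if both
are unmarked. The resulting graph on the unmarked vertices has average degree
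less than 2, so by Tur\'an's theorem it has an independent set $L$ with
$|L|\ge j/3$. Every vertex but the first has an earlier in-neighbor outside
$L$. Hence some out-branching has all vertices of $L$ as leaves. \qed
\end{proof}

Suppose that every vertex is reachable from $r$. A vertex $v$ {\em dominates}
$u$ if every directed path from $r$ to $u$ contains $v$. The {\em dominator
tree} is the tree rooted at $r$ in which the descendants of $v$ are the
vertices that $v$ dominates. We use the existence of low-high orders, due to
Georgiadis and Tarjan.

\begin{proposition}[\cite{GT}]\label{lowhigh}
The dominator tree has a preorder $<$ such that every vertex $v\ne r$ either
has its parent in this tree as an in-neighbor, or has in-neighbors $u,w$ with
$u<v<w$ and $w$ not a descendant of $v$.
\end{proposition}

\begin{corollary}\label{free}
At most $6\ell(D)$ vertices have three in-neighbors that they do not
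dominate.
\end{corollary}
\begin{proof}
Take the preorder of Proposition~\ref{lowhigh}, and the preorder obtained by
reversing the order of the children of every vertex. If $v$ does not dominate
$u$, then $u$ precedes $v$ in at least one of the two. By the proposition,
both are search orders. A vertex as in the statement is a junction of one of
them, so Lemma~\ref{junction} applies. \qed
\end{proof}

\section{Nested Orderings}\label{nested}

Let $D$ have an out-branching rooted at $r$. We define a rooted tree of
vertex sets, called {\em pieces}. Each piece $X$ has a {\em header} $h\in X$
that reaches all of $X$ in $D[X]$. The top piece is $V(D)$, with header $r$.
The {\em children} of a piece $X$ with header $h$ are the vertex sets of the
strong components of $D[X-h]$. For each child $C$ choose an arc from
$X\setminus C$ to $C$, and let its head be the header of $C$.

Every vertex $v$ is the header of exactly one piece, which we denote by
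$X(v)$. The arcs chosen for the vertices of $X(v)-v$ form an out-branching of
$D[X(v)]$ rooted at $v$. The {\em weight} $w(X(v))$ is the number of leaves
of this out-branching minus one. By Fact~\ref{additive}, the weight of a
piece is at least the sum of the weights of its children.

We list the children of each piece as follows. Among the unlisted children
that receive no arc from another unlisted child, list one of least weight,
and repeat. Thus all arcs between different children go forward in the list.
The {\em nested ordering} $<$ of a piece begins with its header and continues
with the nested orderings of its children, in the listed order. A child $C$
of $X(h)$ is {\em light} if some later child is not reachable from $C$ in
$D[X(h)-h]$.

\begin{lemma}\label{order}
The nested ordering of $V(D)$ has the following properties.
\begin{itemize}
\item[(a)] Each piece $X(v)$ is an interval starting at $v$, and $<$
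restricts to a search order of $D[X(v)]$.
\item[(b)] If $uv$ is an arc and $v<u$, then $u\in X(v)$.
\item[(c)] Every vertex lies in at most $\lceil\log_2\ell(D)\rceil$ light
pieces.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because all the chosen arcs go forward. For (b), take the
smallest piece containing $u$ and $v$. If $v$ were not its header, then $uv$
would be an arc from a later child to an earlier one.

For (c), let $C$ be a light child of $X=X(h)$, and let $C'$ be a later child
not reachable from $C$ in $D[X-h]$. Neither of $C,C'$ reaches the other
there, so no out-branching of $D[X]$ rooted at $h$ is a path. Hence
$w(X)\ge1$. When $C$ was listed, some child from which $C'$ is reachable was
also eligible. This child is not $C$, and its weight is at least $w(C)$. So
$w(X)\ge\max\{1,2w(C)\}$. If a vertex lies in $j\ge1$ light pieces, it
follows that $2^{j-1}\le w(V(D))<\ell(D)$. \qed
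\end{proof}

\section{Combinatorial Bounds}

The first lemma is our main source of leaves. The term $-a$ in it is needed
for a cancellation in the proof of Theorem~\ref{main}.

\begin{lemma}\label{greedy}
Let $H$ be a digraph with a search order, let $R$ be a set of vertices not
containing the first one, and let $e=|V(H)\setminus R|$. Suppose that
\begin{itemize}
\item[(i)] each vertex of $R$ has two earlier in-neighbors, or has an earlier
in-neighbor outside $R$;
\item[(ii)] if $x,x'\in R$ and $x'$ immediately follows $x$, then $x'x$ is an
arc.
\end{itemize}
Then for every $Y\subseteq R$ there are an out-branching $T$ of $H$, rooted
at the first vertex, and a set $W\subseteq R\setminus Y$ of leaves of $T$
such that
\[
|R|\le 2|W|+|Y|+2e-a,
\]
where $a$ is the number of arcs of $T$ from $V(H)\setminus R$ to $R$.
\end{lemma}
\begin{proof}
We color the vertices black or white and select some arcs, all with black
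tails. Initially the black vertices are those in $Y$ and those outside $R$.
For each vertex outside $R$ except the first, select an arc into it from an
earlier vertex, and color the tail black. At most $|Y|+e$ vertices of $R$ are
now black.

Next we cut $R$ into intervals, called {\em blocks}, working backwards. Let
$x$ be the last vertex of $R$ not yet in a block. Go backwards from $x$ and
stop at the first vertex $y$ that is white or whose predecessor is outside
$R$; possibly $y=x$. The new block is the interval $[y,x]$. All vertices of
$(y,x]$ are black.

Starting at $x$, move to an earlier in-neighbor in $(y,x]$ for as long as
this is possible, and let $z$ be the vertex at which we stop. By (i), $z$ has
an in-neighbor $u<y$. Color $u$ black. Select the arc $uz$, the arcs of the
path from $z$ to $x$ just found, and the arcs given by (ii) from $x$ down to
$y$. The whole block is now reachable from $u$ along selected arcs with black
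tails. Later steps recolor only vertices before $y$.

By induction along the order, every vertex is reachable from the first one
along selected arcs. Let $T$ be an out-branching made of selected arcs, and
let $W$ be the final set of white vertices. These are leaves of $T$. Let $b$
be the number of blocks. Each block starts with a vertex of $W$ or
immediately after a vertex outside $R$, so $b\le|W|+e$. Each block creates at
most one new black vertex in $R$, and creates none if $u\notin R$. The only
selected arcs from $V(H)\setminus R$ to $R$ are arcs $uz$ of this last kind.
Hence $|R|-|W|\le|Y|+e+b-a$, and the lemma follows. \qed
\end{proof}

Until the end of the proof of Theorem~\ref{main}, $D$ is a strongly connected
digraph of order $n$ with minimum in-degree at least $\delta\ge3$. We put
$d=\delta-1$ and $\ell=\ell(D)=\ell_s(D)$, and fix a nested ordering with
first vertex $r$. Every piece induces a strongly connected subdigraph. Call a
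vertex $v\ne r$ {\em regular} if
\begin{itemize}
\item[(R1)] $v$ has exactly one earlier in-neighbor;
\item[(R2)] $X(v)$ has exactly one child, namely $X(v)-v$;
\item[(R3)] every arc entering $X(v)$ from outside has head $v$.
\end{itemize}
By Lemma~\ref{order}(b), a regular vertex $v$ has at least $d$ in-neighbors
in $X(v)-v$. Let $N$ be the number of vertices that are not regular.

\begin{lemma}\label{irregular}
$N\le12\ell$.
\end{lemma}
\begin{proof}
By Lemma~\ref{junction}, at most $3\ell$ vertices are junctions. If $X(v)$
has no child, then $v$ is a junction by Lemma~\ref{order}(b). So there are at
most $3\ell$ childless pieces, and at most $3\ell-1$ pieces with two or more
children. Together with $r$, this accounts for at most $6\ell$ vertices.

Any other non-regular vertex $v$ satisfies (R1) and (R2), and there is an arc
$ux$ with $u\notin X(v)$ and $x\in X(v)-v$. Since $X(x)\subseteq X(v)$,
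Lemma~\ref{order} gives $u<v$. All vertices before $v$ are reachable from $r$
in $D-v$. Since $D[X(v)-v]$ is strongly connected, so are all vertices of
$X(v)-v$. Thus $v$ dominates none of its in-neighbors. By
Corollary~\ref{free}, there are at most $6\ell$ such vertices. \qed
\end{proof}

The regular vertices form a rooted forest $\mathcal F$, in which $u$ is a
descendant of $v$ if $u\in X(v)$. A regular vertex is {\em terminal} if it
has no child in $\mathcal F$. Let $t$ be the number of terminal vertices, and
let $q(v)$ be the number of them in $X(v)$. The pieces of the terminal
vertices are pairwise disjoint. The next lemma says that each of them is
worth $d$ leaves.

\begin{lemma}\label{extend}
\begin{itemize}
\item[(a)] Let $X$ be a piece and $T$ an out-tree in $D[X]$. Suppose that
$X\setminus V(T)$ contains the pieces of $j$ terminal vertices. Then $D[X]$
has an out-branching with the same root as $T$ and at least $\lambda(T)+dj$
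leaves. In particular, $dt<\ell$.
\item[(b)] If $v$ is regular, then $D[X(v)]$ has an out-branching rooted at
$v$ with at least $dq(v)+1$ leaves.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v$ be terminal. By (R3), every vertex of $X(v)-v$ has at least $\delta$
in-neighbors in $X(v)$, so $|X(v)|>\delta$. Let $L$ consist of the last
$\delta$ vertices of $X(v)$. Each of them has an in-neighbor in
$X(v)\setminus L$. By Lemma~\ref{order}(a), $D[X(v)]$ therefore has an
out-branching $T_v$ rooted at $v$ with at least $\delta=d+1$ leaves.

For (a), extend $T$ to an out-branching of $D[X]$ with the same root. By
(R3), its restriction to each of the $j$ pieces $X(v)$ is an out-tree rooted
at $v$. Replace this restriction by $T_v$ and apply Fact~\ref{additive}. The
choice $X=V(D)$ and $T=\{r\}$ gives $dt<\ell$.

For (b), use $T_v$ if $v$ is terminal. Otherwise apply (a) with $X=X(v)$ and
$T=\{v\}$. \qed
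\end{proof}

\begin{theorem}\label{main}
Let $D$ be a strongly connected digraph of order $n$ with minimum in-degree
at least $\delta\ge3$, and let $d=\delta-1$.
\begin{enumerate}
\item[(a)] $\ell_s(D)\ge\sqrt{2dn}-63d$. For $\delta=3$ this reads
$\ell_s(D)\ge2\sqrt n-126$.
\item[(b)] $\ell_s(D)\ge2\sqrt{\rho dn}-2d(26+\log_2n)$, where
$\rho=1-(1+\ln d)/d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Partition $\mathcal F$ into $t$ paths by joining each non-terminal vertex to
one of its children with the largest value of $q$. This is the usual heavy
path decomposition. We bound the length of each path and then add up the
bounds.

Let $\pi=u_1\dots u_m$ be one of the paths, with $u_m$ terminal. Put
$R_\pi=\{u_1,\dots,u_m\}$ and $q_\pi=q(u_1)$. The {\em side pieces} of $\pi$
are the pieces $X(v)$, where $v\notin R_\pi$ is a child in $\mathcal F$ of
some $u_i$. They are pairwise disjoint, and their values $q(v)$ sum to
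$q_\pi-1$. Let $V_\pi$ be $X(u_1)$ with the side pieces removed. The sets
$V_\pi$ partition the union of the pieces of all regular vertices.

Let $H_\pi$ be obtained from $D[X(u_1)]$ by contracting each side piece to
one vertex, and let $e_\pi=|V(H_\pi)\setminus R_\pi|$. The vertices counted
by $e_\pi$ are the non-regular vertices of $V_\pi$ and the contracted
vertices. Hence
\begin{equation}\label{sums}
\sum_\pi|R_\pi|=n-N\qquad\text{and}\qquad\sum_\pi e_\pi\le N+t.
\end{equation}

We order $H_\pi$ from the inside out. Let $Z_i$ be the image of $X(u_i)-u_i$
in $H_\pi$. By (R2) it induces a strongly connected subdigraph, and
$Z_{i+1}\cup\{u_{i+1}\}\subseteq Z_i$. Take a search order of $Z_m$, append
$u_m$, extend the result to a search order of $Z_{m-1}$, append $u_{m-1}$,
and so on. This is a search order of $H_\pi$, and its first vertex is a
non-regular vertex of $D$.

Each $u_i$ has at least $d$ in-neighbors in $X(u_i)-u_i$. So in $H_\pi$ it
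has an earlier in-neighbor outside $R_\pi$, or at least $d\ge2$ earlier
in-neighbors in $R_\pi$. If $u_i$ immediately follows $u_{i+1}$, then
$X(u_{i+1})=X(u_i)-u_i$, and $u_iu_{i+1}$ is an arc by Lemma~\ref{order}(a).
Thus $H_\pi$ and $R_\pi$ satisfy the hypotheses of Lemma~\ref{greedy}.

An out-branching of $H_\pi$ rooted at the first vertex {\em lifts} to an
out-branching of $D[X(u_1)]$. To lift it, replace each contracted vertex by
the tree of Lemma~\ref{extend}(b), and each arc by a corresponding arc of
$D$. This is legitimate by (R3).

\smallskip
(a) Call a regular vertex $u$ {\em fed} if it has an in-neighbor in a side
piece of its own path, and fix one such in-neighbor $y(u)$. Let $s_\pi$ be
the number of fed vertices on $\pi$, and let $f_\pi$ be the number of fed
vertices $u$ with $y(u)\in V_\pi$. Then
\begin{equation}\label{cancel}
\sum_\pi s_\pi=\sum_\pi f_\pi.
\end{equation}
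A fed vertex is not terminal, so it lies in no terminal piece. Also, if
$y(u)\in V_\pi$, then $X(u_1)$ is contained in a side piece of the path of
$u$, and so $u\notin X(u_1)$.

Apply Lemma~\ref{greedy} to $H_\pi$, with $Y$ the set of vertices $y(u)$ that
lie in $R_\pi$. We obtain $T$ and $W$. Let $a'$ be the number of arcs of $T$
from contracted vertices to $R_\pi$. Then $a'\le a$, $a'\le s_\pi$ and
$|Y|\le f_\pi$. In particular,
\begin{equation}\label{one}
|R_\pi|\le2|W|+f_\pi+2e_\pi-a'.
\end{equation}

Lift $T$. The trees placed in the side pieces have at least $d(q_\pi-1)$
leaves in total. At most $a'+e_\pi$ arcs of $T$ leave contracted vertices,
and each destroys at most one of these leaves. Now add the arcs $y(u)u$ for
the $f_\pi$ fed vertices $u$ with $y(u)\in V_\pi$. Their tails lie neither in
$W$ nor in a side piece, and their heads are new leaves. The resulting
out-tree has at least $|W|+f_\pi+d(q_\pi-1)-a'-e_\pi$ leaves. It avoids the
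pieces of the $t-q_\pi$ terminal vertices outside $X(u_1)$. By
Lemma~\ref{extend}(a),
\begin{equation}\label{two}
\ell\ge|W|+f_\pi+d(t-1)-a'-e_\pi.
\end{equation}
Eliminating $|W|$ from (\ref{one}) and (\ref{two}), and using $a'\le s_\pi$,
we get
\[
|R_\pi|\le2(\ell+d-dt)+s_\pi-f_\pi+4e_\pi.
\]
Sum this over the $t$ paths. By (\ref{sums}) and (\ref{cancel}), and since
$N\le12\ell$ and $t\le\ell/2$,
\[
n\le2t(\ell+d-dt)+5N+4t\le\frac{(\ell+d)^2}{2d}+62\ell.
\]
Hence $2dn\le(\ell+63d)^2$, which proves (a).

\smallskip
(b) We replace Lemma~\ref{greedy} by the standard random construction of a
dominating set \cite{AS}. Color the vertices of $H_\pi$ outside $R_\pi$
black, and color each vertex of $R_\pi$ black independently with probability
$p=(\ln d)/d$. Then, for each vertex other than the first that has no earlier
black in-neighbor, color one earlier in-neighbor black. The expected number
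of black vertices in $R_\pi$ is at most
\[
\bigl(p+(1-p)^d\bigr)|R_\pi|+e_\pi\le(1-\rho)|R_\pi|+e_\pi.
\]
So some out-branching of $H_\pi$ rooted at the first vertex has at least
$\rho|R_\pi|-e_\pi$ leaves in $R_\pi$. Lifting it and applying
Lemma~\ref{extend}(a) gives
\[
\rho|R_\pi|\le\ell-dt+dq_\pi+e_\pi.
\]
The value of $q$ at least doubles from the first vertex of a path to its
parent in $\mathcal F$. Hence each terminal vertex is counted by at most
$1+\log_2n$ of the numbers $q_\pi$. Summing over the paths and using
$dt<\ell$, we obtain
\[
\rho n\le t(\ell-dt)+dt(1+\log_2n)+2N+t
\le\frac{\ell^2}{4d}+\ell(26+\log_2n).
\]
Thus $4\rho dn\le\bigl(\ell+2d(26+\log_2n)\bigr)^2$, which proves (b). \qed
\end{proof}

The next theorem shows that Part (a) is tight for $\delta=3$ up to an
additive constant, and that Part (b) is asymptotically tight for large
$\delta$. The construction uses paths with backward arcs, like the one in
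\cite{AFGKS}. We place them around a cycle rather than a star, which saves
one leaf per path.

\begin{theorem}\label{example}
Let $\delta\ge3$, $d=\delta-1$ and $n\ge16d$. There is a strongly connected
digraph $D$ of order $n$ with minimum in-degree at least $\delta$ and
$\ell_s(D)\le2\sqrt{dn}+2$. For $\delta=3$ there is one with
$\ell_s(D)\le2\sqrt n+5$.
\end{theorem}
\begin{proof}
An {\em arm} of order $m>\delta$ consists of a directed path $v_1\dots v_m$,
the arcs $v_jv_i$ for $i<j\le i+d$, and all arcs between its last $\delta+1$
vertices. Arrange $t\ge2$ arms cyclically, each of order $\lfloor n/t\rfloor$
or $\lceil n/t\rceil$ and with $n$ vertices in total. Add an arc from the
last vertex of each arm to the first vertex of the next. The digraph is
strongly connected and has minimum in-degree at least $\delta$.

Consider an out-branching. An arm that does not contain the root is entered
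only at $v_1$, so none of $v_1,\dots,v_{m-\delta}$ is a leaf. Its last vertex
is not a leaf either, unless the next arm contains the root. These $t-1$ arms
therefore contain at most $d(t-1)+1$ leaves. Taking
$t=\lceil\sqrt{n/d}\,\rceil$ gives
$\ell_s(D)\le d(t-1)+1+\lceil n/t\rceil\le2\sqrt{dn}+2$.

Now let $\delta=3$, and consider the arm containing the root. Call
$i\le m-3$ a {\em double} if $v_i$ and $v_{i+1}$ are both leaves. Let $g$ and
$i\ge g+2$ be doubles. Every arc entering $\{v_{g+1},\dots,v_{i-1}\}$ has its
tail among the leaves $v_g,v_i,v_{i+1}$, so this set contains the root. Five
doubles would give two disjoint sets of this kind, so there are at most four.
Hence at most $(m+3)/2$ of $v_1,\dots,v_{m-2}$ are leaves, and the arm has at
most $(m+7)/2$ leaves. Taking $t=\lceil\sqrt n/2\rceil$ gives
\[
\ell_s(D)\le2t-1+\frac{\lceil n/t\rceil+7}{2}\le2\sqrt n+5.
\]
For both choices of $t$, the assumption $n\ge16d$ ensures that $t\ge2$ and
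$\lfloor n/t\rfloor>\delta$. \qed
\end{proof}

\section{Path Decompositions}

The nested ordering also yields a narrow path decomposition. No assumption on
the degrees is needed in this section.

\begin{theorem}\label{pw}
Let $D$ be a digraph that has an out-branching, and let $\ell=\ell(D)$. Then
\[
pw(UN(D))\le3\ell+\lceil\log_2\ell\rceil,
\]
and a path decomposition of at most this width can be found in polynomial
time.
\end{theorem}
\begin{proof}
Take a nested ordering of $D$; the construction in Section~\ref{nested} runs
in polynomial time. For a vertex $z$ put
\begin{align*}
F_z&=\{v>z:\ v\text{ has an in-neighbor }u\le z\},\\
B_z&=\{v<z:\ v\text{ has an in-neighbor }u\ge z\}.
\end{align*}
A vertex $v$ lies in the bag $\{z\}\cup F_z\cup B_z$ exactly when $z$ belongs
to the smallest interval containing $v$ and its in-neighbors. Both ends of an
arc $uv$ lie in the bag of $u$. So these bags form a path decomposition. By
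Lemma~\ref{order}(a) and Fact~\ref{boundary}, $|F_z|\le\ell$. It remains to
prove that
\begin{equation}\label{back}
|B_z|\le2\ell+\lceil\log_2\ell\rceil.
\end{equation}
We do this by growing an out-tree from $z$ in which all but
$\ell+\lceil\log_2\ell\rceil$ vertices of $B_z$ are leaves.

Let $X_1\supset\dots\supset X_p$ be the pieces containing $z$, with headers
$h_1<\dots<h_p=z$. If $v\in B_z$, then $X(v)$ contains $z$ by
Lemma~\ref{order}(a) and (b). Hence $B_z=\{h_j:j\in B\}$ for some
$B\subseteq\{1,\dots,p-1\}$.

Partition the vertices into the sets $A_i=\{v:h_i\le v<h_{i+1}\}$ for $i<p$,
the set $A_p=\{z\}$, and the set $S=\{v:v>z\}$. By Lemma~\ref{order}(a),
$h_i$ reaches all of $A_i$ in $D[A_i]$. For $f\in F_z$, let $i(f)$ be the
largest $i$ such that $f$ has an in-neighbor in $A_i$. Put
$I=\{i(f):f\in F_z\}$, so that $|I|\le\ell$.

For $j<p$, say that a vertex $y$ is {\em below $j$} if it is reachable from
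$X_{j+1}$ in $D[X_j-h_j]$. We claim that for every such $y$,
\begin{quote}
$(*)$ there are $i>j$ and a path from $h_i$ to $y$ in $D[A_i\cup S]$, and if
$y\ge z$ we can take $i\in I\cup\{p\}$.
\end{quote}
Indeed, take a path from $h_{j+1}$ to $y$ in $D[X_j-h_j]$. Since arcs between
children of $X_j$ go forward, no vertex of this path precedes $h_{j+1}$. If
$y\le z$, then $y\in A_i$ for some $i>j$, and $i=p$ if $y=z$. If $y>z$, let
$f$ be the vertex that follows the last vertex of the path outside $S$. Then
$f\in F_z$, $i(f)>j$, and $f$ reaches $y$ in $D[S]$. So $i=i(f)$ works, and
$(*)$ is proved.

If $h_j$ has an in-neighbor $y$ below $j$, choose one, with $y\ge z$ if
possible, and let $s(j)>j$ be the index given by $(*)$. For $2\le j<p$ such
an in-neighbor exists, because $D[X_j]$ is strongly connected. Hence
iterating $s$ from any index at which it is defined leads to $p$. Let $B'$ be
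the set of $j\in B$ for which $s(j)$ is defined. Let $J$ consist of $p$ and
all iterates $s(j),s(s(j)),\dots$ with $j\in B'$.

Let $U$ be the set of vertices reachable from $z$ in the subdigraph induced
by $S\cup\bigcup_{i\in J}A_i$. By $(*)$ and downward induction, $h_i\in U$
for every $i\in J$. For $j\in B'\setminus J$, the vertex $h_j$ is outside $U$
and, again by $(*)$, has an in-neighbor in $U$. Fact~\ref{boundary} gives
\[
|B'\setminus J|\le\ell.
\]
Each index in $B'\cap J$ is the first member of $B'$ in the sequence
$s(j),s(s(j)),\dots$ for some $j\in B'$. This member is determined by $s(j)$,
and does not exist if $s(j)=p$. Therefore
\[
|B'\cap J|\le|s(B')\setminus\{p\}|.
\]

Call $j\in B$ {\em exceptional} if $h_j$ has no in-neighbor $y\ge z$ below
$j$. All indices in $B\setminus B'$ are exceptional, and
$s(j)\in I\cup\{p\}$ if $j\in B$ is not exceptional. So $|B|$ is at most
$\ell+|I|$ plus the number of exceptional indices.

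Finally, let $j$ be exceptional. Then $h_j$ has an in-neighbor $y\ge z$,
which lies in $X_j$ by Lemma~\ref{order}(b) and is not below $j$. So $y$ lies
in a child of $X_j$ that comes after $X_{j+1}$ and is not reachable from it.
Thus $X_{j+1}$ is light. By Lemma~\ref{order}(c), there are at most
$\lceil\log_2\ell\rceil$ exceptional indices, and (\ref{back}) follows. \qed
\end{proof}

Since $\ell(D)=\ell_s(D)$ for strongly connected digraphs, we obtain the
following.

\begin{corollary}
If a strongly connected digraph $D$ has no out-branching with more than $k$
leaves, then $pw(UN(D))\le3k+\lceil\log_2k\rceil$.
\end{corollary}

The complete digraph on $k+1$ vertices has $\ell_s=k$ and pathwidth $k$, so
the linear order of growth cannot be improved.

\begin{remark}
If $D$ is acyclic and has an out-branching, then every $B_z$ is empty, and
$\ell(D)=\ell_s(D)$ because the root reaches any out-tree without meeting its
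other vertices. So $pw(UN(D))\le\ell_s(D)$, with equality for transitive
tournaments. The bound for this case in \cite{AFGKS} is $4k$ when
$\ell_s(D)<k$.
\end{remark}

\section{Discussion and Open Problems}

We have shown that the least value of $\ell_s(D)$ over strongly connected
digraphs of order $n$ with minimum in-degree at least 3 is $2\sqrt n+O(1)$.
For a fixed minimum in-degree $\delta\ge4$ we have not found the exact
coefficient of $\sqrt{(\delta-1)n}$. Theorems~\ref{main} and~\ref{example}
place it between $\max\{\sqrt2,2\sqrt\rho\}$ and $2$, so it tends to 2 as
$\delta$ grows. The bounds of \cite{AFGKS,BD} also cover oriented graphs with
minimum in-degree 2. Our proof does not, since Corollary~\ref{free} and
Lemma~\ref{greedy} both use a third in-neighbor. The optimal constant for
that class is open.

For pathwidth, Theorem~\ref{pw} settles the order of growth but not the
constant. The least $c$ such that $pw(UN(D))\le(c+o(1))\ell_s(D)$ for all
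strongly connected $D$ satisfies $1\le c\le3$, and it would be interesting to
determine it.

The pathwidth bound extends beyond strongly connected digraphs. Bonsma and
Dorn \cite{BD} proved that if every arc of $D$ lies in some out-branching,
then $\ell(D)\ge3k$ implies $\ell_s(D)\ge k$. By Theorem~\ref{pw}, such a
digraph with $0<\ell_s(D)<k$ has pathwidth at most $9k+O(\log k)$. This
improves the pathwidth bound $O(k^3)$ of \cite{BD0}.

\begin{thebibliography}{99}

\bibitem{AFGKS}
N.~Alon, F.~V. Fomin, G.~Gutin, M.~Krivelevich, and S.~Saurabh.
Better algorithms and bounds for directed maximum leaf problems.
In {\em Proc. FSTTCS 2007}. arXiv:0707.1095.

\bibitem{AFGKSj}
N.~Alon, F.~V. Fomin, G.~Gutin, M.~Krivelevich, and S.~Saurabh.
Spanning directed trees with many leaves.
{\em SIAM J. Discrete Math.}, 23(1):466--476, 2009.

\bibitem{AS}
N.~Alon and J.~H. Spencer. {\em The Probabilistic Method}. Wiley.

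\bibitem{BRST}
D.~Bienstock, N.~Robertson, P.~D. Seymour, and R.~Thomas.
Quickly excluding a forest.
{\em J. Combin. Theory Ser. B}, 52:274--283, 1991.

\bibitem{BD0}
P.~Bonsma and F.~Dorn.
An FPT algorithm for directed spanning $k$-leaf. arXiv:0711.4052, 2007.

\bibitem{BD}
P.~Bonsma and F.~Dorn.
Tight bounds and faster algorithms for directed max-leaf problems.
In {\em Proc. ESA 2008}. arXiv:0804.2032.

\bibitem{Bou}
F.~Bourdoncle. Efficient chaotic iteration strategies with widenings.
In {\em Formal Methods in Programming and Their Applications}, LNCS 735,
pages 128--141, 1993.

\bibitem{DGKY}
J.~Daligault, G.~Gutin, E.~J. Kim, and A.~Yeo.
FPT algorithms and kernels for the directed $k$-leaf problem.
{\em J. Comput. System Sci.}, 76(2):144--152, 2010.

\bibitem{DT}
J.~Daligault and S.~Thomass\'e.
On finding directed trees with many leaves.
In {\em Proc. IWPEC 2009}. arXiv:0904.2658.

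\bibitem{GT}
L.~Georgiadis and R.~E. Tarjan.
Dominator tree certification and divergent spanning trees.
{\em ACM Trans. Algorithms}, 12(1), Article 11, 2016.

\bibitem{GRW}
G.~Gutin, F.~Reidl, and M.~Wahlstr\"om.
$k$-distinct in- and out-branchings in digraphs. arXiv:1612.03607, 2016.

\bibitem{KW}
D.~J. Kleitman and D.~B. West. Spanning trees with many leaves.
{\em SIAM J. Discrete Math.}, 4:99--106, 1991.

\bibitem{KLR}
J.~Kneis, A.~Langer, and P.~Rossmanith.
A new algorithm for finding trees with many leaves.
{\em Algorithmica}, 61:882--897, 2011.

\bibitem{KPSXZ}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\end{thebibliography}
\end{document}
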